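# Stable antiphase breathers and the accumulation of Hopf bifurcations in dispersive quadratic cavities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that doubly resonant optical parametric oscillators with a strongly dispersive, weakly damped pump support stable localized patterns with any number $N$ of peaks, all at the same parameter values. Each pattern loses stability in a Hopf bifurcation in which contiguous peaks oscillate out of phase. The Hopf points converge to the oscillatory threshold of the periodic pattern as $(N+1)^{-2}$. For suitable spacings the bifurcation produces a stable breather for every odd $N\ge3$. These patterns lie on the trivial continuous-wave state. For other backgrounds we derive the same accumulation law under explicit hypotheses.

## I. Introduction

A localized state circulating in a driven resonator generates a frequency comb, and a quadratic nonlinearity can place this comb far from the pump frequency. It is therefore important to know when such states are stable, and what replaces them when they are not.

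For the doubly resonant degenerate optical parametric oscillator (DOPO), Parra-Rivas, Mas-Arabí and Leo [1] computed localized patterns (LPs): patches of a periodic pattern surrounded by a continuous-wave (CW) state. They found numerically that LPs of different widths coexist on a homoclinic snaking branch. With phase mismatch, those with 7 to 19 peaks undergo Hopf bifurcations, leading to breathers whose contiguous peaks oscillate out of phase. The Hopf points appeared to converge as the width grows. The authors suggested that the limit is a Hopf bifurcation of the periodic pattern, and left this open.

Later numerical work found breathers in singly resonant cavities [2]. Musgrave, Nie and Huang [3] have observed LPs with one to three peaks on the trivial CW state of a doubly resonant DOPO, with normal dispersion of both waves. The locking and Hopf instability of DOPO solitons were studied earlier by Skryabin and Firth [4]. Turaev, Vladimirov and Zelik [5] showed asymptotically that two oscillating solitons interact at long range through their radiation, a mechanism that we use below.

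Rigorous work has mainly concerned steady states. There is a stability theory for a fixed number of distant pulses [6], which Bengel and de Rijk [7] applied to Kerr cavities. The spectra of wide structures have been related to those of their fronts and plateaus under general hypotheses [8,9]. To our knowledge, neither stable LP-breathers nor the accumulation of their thresholds has been established for a quadratic cavity.

In this work we prove both for the full two-field model, with estimates uniform in the number of peaks and without numerical computation. Section II states the result. Section III constructs a single peak and its Hopf bifurcation. Section IV builds the LPs, and Sec. V treats their oscillatory dynamics. Section VI discusses the scope of the results.

## II. The model and main result

We consider the model of Ref. [1] on the line, with normal signal dispersion and no walk-off:

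$$
\begin{aligned}
\partial_tA&=-(1+i\Delta_1)A-i\partial_x^2A+iB\bar A,\\
\partial_tB&=-(\alpha+i\Delta_2)B-i\eta_2\partial_x^2B+iA^2+S .
\end{aligned}\tag{1}
$$

We fix $\Delta_1=-D=-6$ and $\Delta_2=-\delta=-24/5$, and write $\eta_2=h^{-3}$ and $\nu=\sqrt\delta$. The pump is parametrized by $\mu>D$ through
$$iSe^{-2i\Theta}=(\alpha-i\delta)[1+i(\mu-D)],$$
so $S$ increases with $\mu$. We take $h^{1/2}x$ as the new coordinate and set $A=h^{-1/2}e^{i\Theta}a$ and $iB=e^{2i\Theta}\mathcal B$, with $\mathcal B=1+i(\mu-D)+b$. Then

$$
\partial_ta=-a+iK_1a+\mathcal B\bar a,\qquad 
\partial_tb=-\alpha b+iK_2b-a^2/h, \tag{2}
$$

where $K_1=D-h\partial_x^2$ and $K_2=\delta-h^{-2}\partial_x^2$.

For $U=(a,b)$ we write this as $\partial_tU=\mathcal L_0U+Q(U,U)$, with $Q$ symmetric and $Q(U,U)=(b\bar a,-a^2/h)$. The linearization is $\mathcal L[U]=\mathcal L_0+2Q(U,\cdot)$. The trivial CW state $A_0$ is $U=0$. "Stable" means orbitally asymptotically stable in $H^2$.

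**Theorem.** *For every sufficiently large $\eta_2$ there are arbitrarily small $\alpha>0$ with the following property. There are arbitrarily large lengths $L$, each with an interval $J$ of pump values, for which (i)–(iv) hold. Here $o(1)$ refers to $L\to\infty$ and is uniform in $N$ and $j$.*

*(i) For all $S\in J$ and $N\ge1$ there is an even steady state $\mathrm{LP}_N$ with $N$ peaks on the background $A_0$. Its spacings are $L+o(1)$. Away from the edges they converge exponentially to the period of a periodic pattern $P$.*

*(ii) There are thresholds $S_N,S_\infty\in J$. The state $\mathrm{LP}_N$ is stable for $S<S_N$, and at $S_N$ a simple pair of eigenvalues crosses transversally into the right half-plane. The pattern $P$ is spectrally stable exactly for $S\le S_\infty$. For a constant $C_L>0$,*

$$
S_N-S_\infty=4C_L\sin^2\!\frac{\pi}{2(N+1)}\,[1+o(1)]. \tag{3}
$$

*At fixed $L$ and as $N\to\infty$,*

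$$
S_N-S_\infty=\frac{\pi^2C_L}{(N+1)^2}+O(N^{-3}). \tag{4}
$$

*(iii) In the critical mode, peak $j$ has complex amplitude*

$$
z_j=(-1)^j\sin\frac{\pi j}{N+1}\,[1+o(1)]. \tag{5}
$$

*(iv) For every odd $N\ge3$ the Hopf bifurcation is supercritical, and a stable breather exists for $S$ slightly above $S_N$.*

*For another unbounded set of lengths, (i)–(iii) hold and these bifurcations are subcritical.*

## III. The CW state and the single peak

Perturbations have four complex components $(v_a,v_{\bar a},v_b,v_{\bar b})$, and $\langle\cdot,\cdot\rangle$ is the bilinear pairing. For $\mu$ near 9, the spectrum of $A_0$ lies on $\operatorname{Re}\lambda=-1$ and $\operatorname{Re}\lambda=-\alpha$. Define
$$\sigma_\pm=\sqrt{1\pm i(\lambda+\alpha)/\delta},\qquad \kappa_\pm=h\nu\sigma_\pm,$$
and let $\mathcal G_\pm$ be convolution with $e^{-\kappa_\pm|x|}/(2\nu\sigma_\pm)$. The pump equations give $v_b=-2i\mathcal G_+(av_a)$ and $v_{\bar b}=2i\mathcal G_-(\bar av_{\bar a})$. The eigenvalue problem becomes

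$$
\begin{aligned}
(\lambda+1-iK_1)v_a-\mathcal Bv_{\bar a}+2i\bar a\,\mathcal G_+(av_a)&=0,\\
(\lambda+1+iK_1)v_{\bar a}-\bar{\mathcal B}v_a-2ia\,\mathcal G_-(\bar av_{\bar a})&=0 .
\end{aligned}\tag{6}
$$

**Proposition 1.** *For small $h$, and then small $\alpha>0$, there is a smooth family of even single-peak states $U_*=(a,b)$ for $\mu$ near a value $\mu_1\approx9$. At $\mu_1$ the following hold.*

*(a) The spectrum in a half-plane $\operatorname{Re}\lambda\ge-c$ consists of three simple eigenvalues $\lambda_0=0$, $\lambda_1=i\Omega$ and $\bar\lambda_1$. Here $\Omega\approx6$ and $\operatorname{Re}\partial_\mu\lambda_1>0$.*

*(b) Let $\phi^m,\psi^m$ be the eigenfunctions and adjoint eigenfunctions of $\lambda_m$, with $\langle\psi^m,\phi^m\rangle=1$ and $\phi^0=-U_*'$. All signal components are $O(e^{-|x|})$. Up to such terms,*
$$b=\beta_0e^{-\kappa_0|x|},\qquad \phi^1_b=\beta_1e^{-\kappa_1|x|},$$
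*where $\kappa_m=\kappa_+(\lambda_m)$. Moreover $0<2\operatorname{Re}\kappa_1<\operatorname{Re}\kappa_0\ll1$, $\operatorname{Im}\kappa_0>0$ and $\arg\kappa_1\approx\pi/2$.*

*(c) Let $\Phi^o$ be the odd solution of $\mathcal L[U_*]\Phi^o=\lambda_1\Phi^o$ that decays apart from a term $\beta_1\sinh\kappa_1x$ in its $b$ component. The constants*
$$\Gamma_0=2\beta_0\!\int\!\psi^0_a\,\bar a\,e^{\kappa_0x}dx,\quad \Gamma_1=\beta_1\!\int\!\psi^1_a\,\bar a\,e^{\kappa_1x}dx,\quad \Gamma_2=4\langle\psi^0,Q(\bar\phi^1,\Phi^o)\rangle$$
*are nonzero, and $\chi=\arg(-\Gamma_2/\Gamma_1)$ lies in $(0,\pi/4)$.*

The proof occupies this section. It uses the nonlocal description of quadratic solitons [10], and a scalar reduction in the spirit of Ref. [11]. Until Sec. III E we set $\alpha=0$, and we interpret (6) on $\operatorname{Re}\lambda=0$ by continuity from the right.

### A. Existence

Let $w_h=(1-e^{-h\nu|x|})/(2h\nu)$. A real signal $a=u$, with $I=\|u\|^2$, produces the pump $b=-i(I/2\nu-hW)$, where $W=w_h*u^2$. The steady equation is

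$$
-u''+Wu=Eu,\qquad I=2\nu(\mu+hE). \tag{7}
$$

At $h=0$ we have $w_0=|x|/2$, and (7) is the one-dimensional Schrödinger–Newton equation. At each fixed $I$ its energy has a positive, even, decreasing minimizer [12]. Thus the compression $\mathcal N_h$ of
$$-\partial_x^2+W-E+2u\,w_h*(u\,\cdot)$$
to $u^\perp$ is nonnegative at $h=0$. We show that $\ker\mathcal N_0$ is spanned by $u'$, adapting Lenzmann's argument [13].

On odd functions, restricted to $x>0$, the nonlocal term has the negative kernel $-2u(x)\min(x,y)u(y)$. By the Perron–Frobenius theorem, the sign-definite null vector $u'$ is the simple ground state.

An even null vector $p$ satisfies
$$p''=(W-E)p+uZ,\qquad Z''=2up,$$
for an even function $Z$. Scaling supplies the solution $p_s=2u+xu'$, $Z_s=2(W-E)+xW'$. Subtract a multiple of it so that $p(0)=0$. If then $Z(0)>0$, the identity $[u^2(p/u)']'=u^2Z$ shows that $p/u$ and $Z$ increase for $x>0$. This gives $p\ge cu\int_1^xu^{-2}$, which is unbounded. The case $Z(0)<0$ is the same. Hence $p$ is a multiple of $p_s$, and $\langle u,p_s\rangle=3I/2$ forces $p=0$.

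For even $u\in e^{-|x|}H^1$, the function $W-Iw_h$ is bounded and converges uniformly as $h\to0$. Also $w_h\to w_0$ locally uniformly, and $w_h$ is uniformly large at infinity. So the resolvent of $-\partial_x^2+Iw_h+2$ converges in norm to a compact operator, with or without the weight $e^{|x|}$. The implicit function theorem now solves (7) for small $h$. The solution $u$ remains the ground state of $-\partial_x^2+W$, and $\mathcal N_h\to\mathcal N_0$ in the norm-resolvent sense.

### B. Reduction of the spectrum

*Large $\lambda$.* Let $\operatorname{Re}\lambda\ge0$ and $|\lambda|\ge R$. One of the operators $\lambda+1\mp iK_1$ has inverse of norm at most $1/R$, and the other at most 1. The nonlocal terms are $O(R^{-1/2})$. So (6) is invertible, with $R$ independent of $h$.

For $|\lambda|\le R$, write $v_a=v_r+iv_i$ and $v_{\bar a}=v_r-iv_i$. Then (6) reads

$$
\begin{pmatrix}\lambda+\mathcal S&L_1-\mathcal C\\ \mathcal C-L_0&\lambda+2+\mathcal S\end{pmatrix}\binom{v_r}{v_i}=0 . \tag{8}
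$$

Here $\mathcal C=T_++T_-$, $\mathcal S=i(T_+-T_-)$ and $T_\pm=u\mathcal G_\pm u$. The local operators are
$$L_0=h(-\partial_x^2+W-E)\ge0,\qquad L_1=L_0+2D-2h(W-E)\ge2D-\mu>0.$$

Let $\Pi$ be the projection on $u$. Since $|1-e^{-s}|\le|s|$ for $\operatorname{Re}s\ge0$,
$$T_\pm=\frac{I}{2\nu\sigma_\pm}\Pi+O(h),$$
uniformly up to $\sigma_\pm=0$. Also $L_0u=0$ and $L_1u=2Du+O(h)$. The blocks coupling $u$ to $u^\perp$ are therefore $O(h)$. In the variables of (6), the block on $u$ is, up to $O(h)$ and with $I/2\nu$ replaced by $\mu$,

$$
\mathcal M(\lambda)=\begin{pmatrix}\lambda+1-iD+2i\mu/\sigma_+&-(1-iD)\\-(1+iD)&\lambda+1+iD-2i\mu/\sigma_-\end{pmatrix}. \tag{9}
$$

*Intermediate $\lambda$.* On $u^\perp$, drop the $O(h)$ terms and eliminate $v_i$. This leaves $L_0+\lambda(\lambda+2)L_1^{-1}$. The number $\lambda(\lambda+2)$ lies in a sector that avoids the negative axis. Moreover $L_1\le L_0+C$ implies $L_0+L_1^{-1}\ge c$. So the block on $u^\perp$ has inverse of norm at most $C/|\lambda|$.

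For $|\lambda|\ge Kh$, with $K$ large, eliminating this block changes $\mathcal M$ by $O(h)$. After multiplying the rows by $\sigma_\pm$, the eigenvalues are the zeros of $F+O(h)$, where $F=\sigma_+\sigma_-\det\mathcal M$. These estimates also hold for the $\mu$-derivative, and for the analytic continuation near $\pm6i$.

*Small $\lambda$.* For $|\lambda|\le Kh$ we eliminate the block on $u$ instead. This is possible because $\det\mathcal M(0)=4\mu(\mu-D)>0$, and it costs $O(h^2)$. On $u^\perp$ we have $\mathcal S=O(h^2)$ and $L_0-\mathcal C=h\mathcal N_h+O(h^2)$. Eliminating $v_i$ gives
$$[\mathcal N_h+2(\lambda/h)L_1^{-1}+O(h)]v_r=0.$$
Since $L_1^{-1}\to1/(2D)$ strongly and $\mathcal N_0$ has compact resolvent, the limit problem is $\mathcal N_0+\lambda/(hD)$. We apply the operator Rouché theorem [14], by which a small perturbation of an analytic Fredholm family preserves the number of its zeros inside a contour. The only eigenvalue with $\operatorname{Re}\lambda\ge0$ in this region is then the simple translation eigenvalue 0.

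### C. The Hopf point

Expanding the determinant gives
$$F=\sigma_+\sigma_-\lambda(\lambda+2)+2i\mu(\lambda+1)(\sigma_--\sigma_+)-2\mu D(\sigma_++\sigma_-)+4\mu^2 .$$
Take $\mu=9$ and $\lambda=i\omega$. At $\omega=6$ we have $\sigma_+=i/2$, $\sigma_-=3/2$ and
$$\mathcal M=\begin{pmatrix}37&-(1-6i)\\-(1+6i)&1\end{pmatrix}.$$
This matrix is singular, with right and left null vectors $e=(1,1+6i)$ and $l=(1,1-6i)$. There $\partial_\lambda\mathcal M=\operatorname{diag}(1+15i,\,14/9)$ and $\partial_\mu\mathcal M=\operatorname{diag}(4,\,-4i/3)$. Hence
$$l\cdot\partial_\lambda\mathcal M\,e=\frac{527+135i}{9},\qquad \frac{d\lambda}{d\mu}=\frac{-36+444i}{527+135i}.$$
The root is simple and $\operatorname{Re}d\lambda/d\mu>0$.

To exclude other roots we follow $F(i\omega)$ from $F(0)>0$. For $0<\omega\le\delta$,
$$\operatorname{Im}F=2\omega\sigma_+\sigma_-+18(\sigma_--\sigma_+)>0.$$
For $\omega>\delta$, put $\sigma_+=is$, so that $\omega=\delta(1+s^2)$ and $\sigma_-=\sqrt{2+s^2}$. Then
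$$\frac{\operatorname{Im}F}{s\sigma_-}=-\omega^2+\frac{18}{s}+\frac{18(\omega-6)}{\sigma_-}=(1-2s)\Big[\frac{18}{s}+\frac65(1+2s)\Big(6+\omega-\frac{18}{\sigma_-}\Big)\Big].$$
The quantity $6+\omega-18/\sigma_-$ exceeds $-2$, and is nonnegative for $s\ge1/2$. So the square bracket is positive.

Thus $F$ lies in the upper half-plane for $0<\omega<6$ and in the lower one for $\omega>6$. Passing to the right of $6i$ adds $\pi$ to its argument, and $F\sim\lambda^3/\delta$ at infinity. The total change of argument along the positive imaginary axis is therefore $3\pi/2$. This equals the change along a large quarter circle, so $F$ has no zeros with $\operatorname{Re}\lambda>0$.

### D. Interaction constants

As $h\to0$, the signal part of $\phi^1$ tends to $(1,1+6i)u$. Its pump part tends locally to $(-36,\,12i(1+6i))$. Hence $\beta_1\to-36$ and
$$\Gamma_1\to\frac{\beta_1}{l\cdot\partial_\lambda\mathcal M\,e}=-\frac{324}{527+135i}.$$

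At $\lambda=0$, the operator $L_1-\mathcal C$ is positive on odd functions. The adjoint null vector of (8) is proportional to
$$(\psi_r,\psi_i)=(-2(L_1-\mathcal C)^{-1}u',\,u'),$$
and $\psi_a^0=(\psi_r-i\psi_i)/2$. Now $\kappa_0$ is real, $\beta_0\ne0$ and $\int uu'e^{\kappa_0x}dx\neq0$, so $\Gamma_0\ne0$. As $h\to0$, the normalized signal part of $\psi^0$ tends to $-(1+6i,1-6i)u'/(2\|u'\|^2)$. Its pump part is $O(h^2)$, because its source is odd.

Near the peak, the pump part of $\Phi^o$ is $(\beta_1\kappa_1x,0)+o(h)$, with $\beta_1\kappa_1=-18ih\nu+o(h)$. The operators $T_\pm$ are $O(h)$ on odd functions. So the signal part solves (9), without the terms in $\mu$, with right-hand side $(\beta_1\kappa_1xu,0)$. It equals
$$\beta_1\kappa_1xu\,\frac{(1+12i,\;1+6i)}{12i-36}+o(h).$$
Both signal components of $2Q(\bar\phi^1,\Phi^o)$ then equal $3\beta_1\kappa_1xu(1+12i)/(3-i)+o(h)$. The pump components contribute only $O(h^2)$ to $\Gamma_2$. Since $u$ and the signal part of $\psi^0$ are uniformly exponentially localized, we may integrate and obtain
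$$\Gamma_2=\frac{27\,h\nu I}{5\|u'\|^2}(37+9i)+o(h).$$
Therefore $\chi\to\arg(37+9i)+\arg(527+135i)\approx0.49<\pi/4$.

### E. Pump losses

Fix $h$. Problem (6) at $\lambda=0$ is invertible on even functions, so $U_*$ continues to small $\alpha>0$. The family (6) changes continuously, uniformly on bounded subsets of $\operatorname{Re}\lambda\ge0$. Near $\sigma_\pm=0$ this holds once the rank-one singular part of $\mathcal G_\pm$ is treated as an extra unknown, as in the multiplication by $\sigma_\pm$ above. The eigenvalue count, the transversal crossing and the conclusions on the $\Gamma$'s persist. This proves (a) and (c).

The spatial decay rates of the signal at $\lambda_0$ and $\lambda_1$ are of order $h^{-1/2}$. The pump components are convolutions of these rapidly decaying functions with exponentials. Finally $\kappa_0=h\sqrt{\delta+i\alpha}$ and $\kappa_1=h\sqrt{\delta-\Omega+i\alpha}$, with $\Omega>\delta$. This proves (b). ∎

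## IV. Localized patterns: existence and stability

### A. Choice of the spacing

The ratio $\operatorname{Im}\kappa_1/\operatorname{Im}\kappa_0$ is continuous in $\alpha$ and diverges as $\alpha\to0$. We fix $\alpha$ so that it is irrational. From now on, constants may depend on $h$ and $\alpha$ but not on $L$ or $N$. The small exponent $c>0$ may change from line to line.

Let $f(\ell)=\operatorname{Re}(\Gamma_0e^{-\kappa_0\ell})$. Its zeros with $f'>0$ are spaced by $2\pi/\operatorname{Im}\kappa_0$. For such a zero $L$, at $\mu=\mu_1$, put
$$\epsilon_m=|e^{-\kappa_mL}|,\quad \gamma=f'(L)=|\Gamma_0|\epsilon_0\operatorname{Im}\kappa_0,\quad g=\Gamma_1e^{-\kappa_1L},\quad g_2=\Gamma_2e^{-\kappa_1L}.$$
The phases of $g$ are dense. We let $L\to\infty$ with $\arg g\to3\pi/4$, or with $\arg g\to5\pi/4$. In both cases $\operatorname{Re}g<0$.

Let $J$ be the interval $|\mu-\mu_1|\le L^{-2}$. On $J$ these quantities change by factors $1+o(1)$, and the zero of $f$ moves by $o(1)$.

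### B. Gluing and locality

Consider a finite or infinite chain of peaks at $x_j$, with spacings $\ell_j=x_{j+1}-x_j\in[L-1,L+1]$. A subscript $j$ denotes translation to $x_j$. Let $d_j=\min(j,N+1-j)$ be the distance to the edge. The first lemma is a standard step in weak-interaction theory [6,15].

**Lemma 1.** *Let $U=\sum_jU_{*j}+Z$, with $\|Z\|_\infty$ small and $L$ large. For $\lambda$ in a small disc around $\lambda_m$, the problem*

$$
(\mathcal L[U]-\lambda)v=G+\sum_j\xi_j\phi^m_j,\qquad \langle\psi^m_j,v\rangle=z_j \tag{10}
$$

*has a unique solution $(v,\xi)$. It is bounded uniformly in $L$ and $N$, in $L^2$ and in $L^\infty$, also with weights $e^{\pm|x-x_j|/L}$. On bounded subsets of $\operatorname{Re}\lambda\ge-c$ outside the discs around $0,\lambda_1,\bar\lambda_1$, the same holds for $(\mathcal L[U]-\lambda)^{-1}$.*

*Proof.* For one peak this follows from Proposition 1, and the Green's function decays exponentially. Cut $G$ at the midpoints between peaks, solve the one-peak problem for each piece, and add the solutions. The error has norm $O(e^{-cL}+\|Z\|_\infty)$, so a Neumann series gives a right inverse. The transposed construction gives uniqueness. The weights perturb the problem by $O(1/L)$. ∎

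Call a quantity $X_j$ *local* if two conditions hold:

- Its derivatives with respect to the positions, $\mu$, $\lambda$ and bounded data $z_k$ are uniformly bounded, at each order.
- Deleting all peaks with $|k-j|>n$ changes it by $O(e^{-cn})$.

Quantities attached to peak $j$ and obtained from Lemma 1 and the implicit function theorem are local. The first condition follows from the uniform bounds. For the second, the solution for the shortened chain solves the full problem up to an error that is $O(e^{-cn})$ in the weight $e^{-|x-x_j|/L}$. Matrix entries $X_{jk}$ are treated alike, and set to zero when peak $k$ is deleted.

**Lemma 2.** *Suppose $X_j$ is local and $X_j=O(\epsilon_m^{p})$ on all chains. Let $0<p'<p$. There is $\theta<1$ such that $X_j$ and its derivatives up to any fixed order are $O(\epsilon_m^{p'})$, and change under the deletion by $O(\epsilon_m^{p'}\theta^n)$. If $X^{u}$ is the value for the two-sided uniform chain with spacing $\ell_j$, then*

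$$
|X_j-X^{u}|\le C\epsilon_m^{p'}\Big(\theta^{d_j}+\sum_k\theta^{|k-j|}|\ell_k-\ell_j|\Big). \tag{11}
$$

*The same estimate holds for derivatives, and for variations of the data $z_k$.*

*Proof.* The change under deletion is both $O(\epsilon_m^p)$ and $O(e^{-cn})$. Take a weighted geometric mean of these bounds. Then interpolate with the bounded higher derivatives, using the Landau–Kolmogorov inequality. Powers of $L$ due to the length of $J$ are absorbed by lowering $p'$.

In particular, the derivative of $X_j$ with respect to $\ell_k$ or $z_k$ is $O(\epsilon_m^{p'}\theta^{|k-j|})$. Truncating both chains at distance $d_j$ and applying the mean value theorem gives (11). ∎

### C. Existence

Every term of $Q$ contains a signal factor. The residual of $\sum_jU_{*j}$ is therefore $O(\epsilon_0)$ and concentrated at the peaks. By Lemma 1 there is a unique $Z=O(\epsilon_0)$ with $\langle\psi_j^0,Z\rangle=0$ and
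$$\mathcal L_0U+Q(U,U)=\sum_j\xi_j\phi_j^0.$$
Pair this with $\psi^0_j$ and use Proposition 1(b). Terms containing $Z$ or two tails are $O(L\epsilon_0^2)$, so
$$\xi_j=f(\ell_j)-f(\ell_{j-1})+\gamma r_j,\qquad r_j=O(\epsilon_0^{c}).$$
The term of a missing neighbor is omitted.

Use $y_j=f(\ell_j)/\gamma$ as coordinates, with $y_0=0$. For symmetric chains, $y_j=y_{N-j}$ and $\xi_{N+1-j}=-\xi_j$. It remains to solve

$$
y_j-y_{j-1}=-r_j(y),\qquad 1\le j\le N/2. \tag{12}
$$

In a uniform chain every peak is a center of symmetry. Hence $r_j$, $\partial_\mu r_j$ and $\sum_k\partial r_j/\partial y_k$ vanish there. Fix $\vartheta\in(\theta,1)$, and suppose $|y_j-y_{j-1}|\le c\vartheta^j$. Lemma 2, applied to $\gamma r_j$, gives $|r_j|+|\partial_\mu r_j|\le C\epsilon_0^c\vartheta^j$. For any variation $\dot y$ it also gives

$$
\Big|\sum_k\frac{\partial r_j}{\partial y_k}\dot y_k\Big|\le C\epsilon_0^c\Big(\vartheta^j|\dot y_j|+\sum_k\theta^{|k-j|}|\dot y_k-\dot y_j|\Big). \tag{13}
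$$

Thus (12) is a contraction in the norm $\sup_j\vartheta^{-j}|y_j-y_{j-1}|$, uniformly in $N$. Its fixed point is $\mathrm{LP}_N$. It is smooth in $\mu$, with uniformly bounded derivatives.

The same argument for a one-sided chain gives a front whose spacings tend to a limit $\ell_\infty$. The uniform chain with this spacing is $P$. The symmetrized front solves (12) up to $O(\epsilon_0^c\vartheta^{N/2})$. The contraction estimate with a larger $\vartheta$ then gives, after enlarging $\theta$,

$$
|\ell_j-\ell_\infty|\le C\epsilon_0^c\theta^{d_j}. \tag{14}
$$

This proves (i).

### D. The reduced eigenvalue problem

For large $|\lambda|$ with $\operatorname{Re}\lambda\ge-\alpha/2$, the resolvent of $\mathcal L_0$ is bounded. Its kernel is bounded by $C|\lambda|^{-1/2}e^{-c|x||\lambda|^{-1/2}}$. Multiply it on both sides by $|U|^{1/2}$ and sum over the peaks. Schur's test bounds the result by $C(|\lambda|^{-1/2}+L^{-1}+\epsilon_0^{1/2})$. So the resolvent of $\mathcal L[U]$ is uniformly bounded at large $|\lambda|$. By Lemma 1, only the three discs remain.

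In the disc around $\lambda_m$, solve (10) with $G=0$ and write $\xi=[M(\lambda)-\lambda]z$. The eigenvalues, with multiplicity, are the zeros of $\det(M-\lambda)$. The ansatz $v=\sum_kz_k\phi_k^m$ has residuals and overlaps of size $O(L\epsilon_m)$. Pairing (10) with $\psi_j^m$ gives

$$
M_{jk}=\lambda_m\delta_{jk}+2\langle\psi_j^m,Q(U-U_{*k},\phi_k^m)\rangle+O(\epsilon_m^{1+c}+L\epsilon_m|\lambda-\lambda_m|). \tag{15}
$$

Call a matrix $Y$ *nearly Toeplitz of size $\sigma$* if there is an even sequence $\mathsf y_n$ with
$$|\mathsf y_n|\le\sigma\theta^{|n|},\qquad |Y_{jk}-\mathsf y_{j-k}|\le\sigma\theta^{|j-k|+d_j}.$$
Its symbol is $\hat Y(q)=\sum_n\mathsf y_ne^{inq}$. By Lemma 2 and (14), the remainders in (15) are nearly Toeplitz, with the symbols of $P$. These symbols are even because $P$ is. The class is closed under products if $\theta$ is enlarged.

Let $\Lambda$ be the matrix with 2 on the diagonal and $-1$ next to it. Write $\|z\|_\Lambda^2=\sum_{j=0}^N|z_{j+1}-z_j|^2$, with $z_0=z_{N+1}=0$. The next lemma makes the spectral estimates uniform in $N$.

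**Lemma 3.** *One has $|z_j|\le\sqrt{d_j}\,\|z\|_\Lambda$. If $Y$ is nearly Toeplitz of size $\sigma$ and $\hat Y(0)=0$, then $\|\Lambda^{-1/2}Y\Lambda^{-1/2}\|\le C\sigma$.*

*Proof.* The first claim is the Cauchy–Schwarz inequality. Evenness gives $|\hat Y(q)|\le C\sigma(2-2\cos q)$. This bounds the Toeplitz part, by extending $z$ by zero and using Parseval's identity. The rest is bounded by $\sigma\sum_{j,k}\theta^{|j-k|+d_j}\sqrt{d_jd_k}\le C\sigma$. ∎

### E. Position modes

For $m=0$, the entries of $M(0)$ next to the diagonal are $f'(\ell_j)+O(\epsilon_0^{1+c})$. The other off-diagonal entries are $O(\epsilon_0^{1+c})$. Translation invariance gives $M(0)z^0=0$, where $z^0_j=-\langle\psi_j^0,U'\rangle=1+O(L\epsilon_0)$.

Replace $z_j$ by $z_j^0z_j$, and divide by the matrix $1+O(L\epsilon_0)$ that multiplies $\lambda$. The problem becomes $\lambda z=M^0(\lambda)z$, where $M^0$ has zero row sums. It equals $\gamma$ times the discrete Laplacian with free ends, plus a nearly Toeplitz matrix of size $o(\gamma)$.

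The differences $z_{j+1}-z_j$ therefore obey a closed system with matrix $-\gamma\Lambda+Y$, where $Y$ has size $o(\gamma)$ and $\hat Y(0)=0$. By Lemma 3, its numerical range lies in the open left half-plane. Since
$$\det(\lambda-M^0)=\lambda\det(\lambda+\gamma\Lambda-Y),$$
the only eigenvalue with $\operatorname{Re}\lambda\ge0$ in this disc is the simple eigenvalue 0. For $P$, the symbol gives $\lambda=-\gamma(2-2\cos q)[1+o(1)]$.

## V. Oscillatory dynamics

### A. Hopf thresholds

For $m=1$, the pairing in (15) equals $\Gamma_1e^{-\kappa_1\ell_j}$ for the neighbors $j$ and $j+1$. All other contributions are $O(\epsilon_1^{1+c})$, because $\epsilon_0\ll\epsilon_1^2$. The eigenvalues thus satisfy $|\lambda-\lambda_1|\le C\epsilon_1$. In that region the symbol of $M$ is $\hat M(\lambda,q)=\lambda_1+2g\cos q+o(g)$.

The equation $\lambda=\hat M(\lambda,q)$ defines the Bloch band $\lambda_P(q)$ of $P$. It satisfies
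$$\lambda_P(q)-\lambda_P(\pi)=g(2+2\cos q)[1+o(1)].$$
As $\operatorname{Re}g<0$, the least stable mode is $q=\pi$. Near it,
$$\lambda_P(\pi-q)=\lambda_P(\pi)+\mathcal Dq^2+O(q^4),\qquad \mathcal D=g[1+o(1)].$$

For $\mathrm{LP}_N$, put $z_j=(-1)^j\tilde z_j$ and $\zeta=[\lambda-\hat M(\lambda,\pi)]/g$. Then $\zeta=[\lambda-\lambda_P(\pi)][1+o(1)]/g$, and the eigenvalue problem is

$$
(\Lambda-\zeta+Y)\tilde z=0, \tag{16}
$$

with $Y$ nearly Toeplitz of size $o(1)$ and $\hat Y(0)=0$.

The eigenvalues of $\Lambda$ are $\Lambda_k=4\sin^2(kq_N/2)$, where $q_N=\pi/(N+1)$, and $\Lambda_2\ge3\Lambda_1$. Multiply (16) on both sides by $\Lambda^{-1/2}$ and use Lemma 3. Every root satisfies $\zeta=\Lambda_k[1+o(1)]$ for some $k$. By Rouché's theorem, exactly one root belongs to $k=1$. The rightmost eigenvalue is therefore simple, and

$$
\lambda^{(N)}=\lambda_P(\pi)+g\Lambda_1[1+o(1)]. \tag{17}
$$

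To sharpen this, let $s_j=\sin jq_N$. Since $\hat Y$ is even and $|s_j|\le\pi d_j/N$,
$$Ys=\hat Y(q_N)s+\rho,\qquad |\rho_j|\le o(1)\,\theta^{d_j}/N.$$
The same holds for the transpose of $Y$. Lemma 3 gives $\|\Lambda^{-1/2}\rho\|=o(1)/N$.

Write $\tilde z=s+z'$ with $z'\perp s$. On $s^\perp$ the operator $1-\zeta\Lambda^{-1}$ has a bounded inverse, so

$$
\|z'\|_\Lambda=o(1)/N. \tag{18}
$$

Hence $|z'_j|\le o(1)\sqrt{d_j}/N$, whereas $s_j\ge2d_j/(N+1)$. This proves (5).

Pairing (16) with $s$ gives $[\Lambda_1-\zeta+\hat Y(q_N)]\|s\|^2=O(N^{-2})$. The bracket equals $[\hat M(\lambda,\pi-q_N)-\lambda]/g$, and $\|s\|^2=(N+1)/2$. Thus

$$
\lambda^{(N)}=\lambda_P(\pi)+\mathcal Dq_N^2+O(N^{-3}). \tag{19}
$$

The left and right eigenvectors are both close to $s$. Also $\partial_\lambda M=o(1)$ and $\partial_\mu M=\partial_\mu\lambda_1+o(1)$. So $\lambda^{(N)}$ and $\lambda_P(\pi)$ both have $\mu$-derivative $\partial_\mu\lambda_1+o(1)$. Their real parts increase across $J$, and change sign because $\epsilon_1\ll L^{-2}$.

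This defines $S_N$ and $S_\infty$. Equations (17) and (19) give (3) and (4), with
$$C_L=-\frac{\operatorname{Re}\mathcal D}{\operatorname{Re}\partial_S\lambda_P(\pi)}\bigg|_{S=S_\infty}>0 .$$

For $S<S_N$, the spectrum lies in $\operatorname{Re}\lambda<0$ apart from the simple translation eigenvalue, and the resolvent is bounded at large $|\lambda|$. By the Gearhart–Prüss theorem, the linear flow decays exponentially on the complement of that mode. Since $Q$ is smooth on $H^2$, orbital asymptotic stability follows [16]. This proves (ii) and (iii).

### B. Stable breathers

Let $N\ge3$ be odd and $S=S_N$. The critical eigenfunction $\Phi$ is even, so we first work with even functions, which removes the translation mode. The linear flow has a spectral gap, and $\mu$ enters (2) through a bounded term. The center manifold and Hopf theorems therefore apply [17].

Let $\Psi$ be the adjoint eigenfunction, with $\langle\Psi,\Phi\rangle=1$. The cubic coefficient is
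$$\mathfrak c_N=2\langle\Psi,\,Q(\Phi,U_{11})+Q(\bar\Phi,U_{20})\rangle,$$
where
$$\mathcal L[U]U_{11}=-2Q(\Phi,\bar\Phi),\qquad (2\lambda^{(N)}-\mathcal L[U])U_{20}=Q(\Phi,\Phi).$$
The bifurcation is supercritical if $\operatorname{Re}\mathfrak c_N<0$ and subcritical if $\operatorname{Re}\mathfrak c_N>0$.

By (5), $\|\Phi\|_\infty$ and $\|\Psi\|_{L^1}$ are $O(1)$. By Lemma 1, so is $U_{20}$. Only $U_{11}$ can be large, since the radiation can displace the weakly pinned peaks.

Use Lemma 1 to solve
$$\mathcal L[U]Z_1+2Q(\Phi,\bar\Phi)=\sum_jF_j\phi_j^0,\qquad \langle\psi_j^0,Z_1\rangle=0,$$
with $Z_1=O(1)$. Then $U_{11}=Z_1+\sum_k\dot x_k\,\partial U/\partial x_k$, where the displacements satisfy

$$
\sum_k\frac{\partial\xi_j}{\partial x_k}\dot x_k=-F_j. \tag{20}
$$

Consequently $\mathfrak c_N=\dot\lambda+O(1)$, where $\dot\lambda$ is the derivative of the eigenvalue along these displacements.

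Near peak $j$, the even part of $\Phi$ is $z_j\phi^1_j+O(L\epsilon_1)$. Its odd part is the response to the waves arriving from the two neighbors:
$$\big(z_{j+1}e^{-\kappa_1\ell_j}-z_{j-1}e^{-\kappa_1\ell_{j-1}}\big)\Phi^o_j+O(\epsilon_1^{1+c}).$$
Since $\psi^0$ is odd, only products of the even and odd parts contribute, and
$$F_j=\operatorname{Re}\big[\Gamma_2\bar z_j\big(z_{j+1}e^{-\kappa_1\ell_j}-z_{j-1}e^{-\kappa_1\ell_{j-1}}\big)\big]+O(\epsilon_1^{1+c}).$$

The remainder is local, and by reflection symmetry it vanishes for uniform chains with constant $\tilde z$. The total variation of $\tilde z$ is bounded, by (18). So Lemma 2 shows that the remainders sum to $o(\epsilon_1)$ in absolute value. Using (14) and (18) in the main term,
$$\sum_j\big|F_j+\operatorname{Re}g_2\,(s_js_{j+1}-s_{j-1}s_j)\big|=o(\epsilon_1).$$

Equation (20) is the linearization of (12) with forcing $-F_j/\gamma$. By (13), the terms in $r_j$ are small in the total-variation norm. Summing over $j$ therefore gives
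$$\dot\ell_j=\frac{\operatorname{Re}g_2}{\gamma}\,[s_js_{j+1}+o(1)].$$
The couplings in $M$ change by $-\kappa_1g\dot\ell_j$, up to an operator of norm $o(\epsilon_1)\max_j|\dot\ell_j|$. First-order perturbation theory with the eigenvector (5) yields

$$
\mathfrak c_N=\frac{2\kappa_1g\operatorname{Re}g_2}{\gamma}\left[\frac{\sum_js_j^2s_{j+1}^2}{\sum_js_j^2}+o(1)\right]+O(1). \tag{21}
$$

The ratio of sums is bounded below uniformly in $N$. The prefactor has size $\epsilon_1^2/\epsilon_0\to\infty$, so it dominates. Recall that $\arg\kappa_1\approx\pi/2$ and that $g_2$ is a positive multiple of $-e^{i\chi}g$. Hence $\operatorname{Re}\mathfrak c_N$ has the sign of
$$\sin(\arg g)\cos(\arg g+\chi).$$
Since $0<\chi<\pi/4$, this is negative for $\arg g=3\pi/4$ and positive for $\arg g=5\pi/4$.

In the first case the breather attracts even perturbations, up to a time shift. On odd perturbations its monodromy operator is close to the steady one. So it has one simple multiplier near 1, with the rest of its spectrum strictly inside the unit circle. Translation invariance makes that multiplier exactly 1. The breather is therefore stable, which completes the proof of the Theorem. ∎

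### C. Patterns on other CW states

The accumulation law does not require distant peaks or the background $A_0$. The following conditional statement is formulated for LPs like those of Ref. [1]. It refines, at a band edge, the accumulation results of Ref. [8].

Consider (1) with any $\eta_2\neq0$ and $S$ near some $S_\infty$. Assume there is an even pattern $P$, with period rescaled to 1. Assume there is a front that connects a CW state at $-\infty$ to $P$ at $+\infty$, exponentially. Assume also that there are states $\mathrm{LP}_{2n+1}$, even about $x=n$, that differ from the front by $O(e^{-cn})$ on $x\le n$. All of these depend smoothly on $S$.

Write the eigenvalue problem as an ODE in $\mathbb C^8$, and let $\mathcal P$ be its monodromy matrix about $P$.

**Proposition 2.** *Suppose that at $(\lambda,S)=(i\Omega,S_\infty)$, with $\Omega\neq0$:*

*(a) $i\Omega$ is not in the spectrum of the CW state.*

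*(b) The only multiplier of $\mathcal P$ on the unit circle is $-1$, with one Jordan block of size two. It unfolds as $-e^{\pm iq}$ with $\lambda=\lambda_\pi(S)+\mathcal Dq^2+O(q^4)$, where $\mathcal D\ne0$ and $\operatorname{Re}\lambda_\pi'\ne0$.*

*(c) The linearization about the front has no nonzero bounded solution.*

*Then, for large odd $N$, $\mathrm{LP}_N$ has a pair of imaginary eigenvalues at a point*
$$S_N=S_\infty-\frac{\pi^2\operatorname{Re}\mathcal D}{N^2\operatorname{Re}\lambda_\pi'}+O(N^{-3}).$$

*Proof.* The reflection $\mathcal R$ satisfies $\mathcal R\mathcal P\mathcal R=\mathcal P^{-1}$. It exchanges the three-dimensional strong stable and unstable spaces $E^s$ and $E^u$.

The center space has a basis $e_0,e_1$ of opposite parities, with $e_0$ the eigenvector at $q=0$. Suppose $e_0$ is even; otherwise replace $\mathcal R$ by $-\mathcal R$. After scaling $e_1$, on this space
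$$(-\mathcal P)^n=\begin{pmatrix}\cos nq&\sin nq/\sin q\\-\sin q\,\sin nq&\cos nq\end{pmatrix}.$$

We apply the conjugation lemma [18] after a Floquet transformation. It gives a change of variables $1+O(e^{-cx})$, analytic in $\lambda$, that turns the problem on $0\le x\le n$ into that of $P$.

By (a), the solutions decaying at $-\infty$ form a four-dimensional space. By (c), this space is a graph over $E^u\oplus\mathbb Ce_1$ for large $n$. It contains a vector in $e_1+n_0e_0+E^s$, with $n_0$ bounded. For $q=O(1/n)$, its image at $x=n$ is within $O(e^{-cn})$ of $E^u\oplus\mathbb C\,\mathcal P^n(e_1+n_0e_0)$.

The space $E^u\oplus\operatorname{Fix}\mathcal R$ is a hyperplane with complement $\mathbb Ce_1$. An even eigenfunction therefore exists exactly when
$$\cos nq-n_0\sin q\,\sin nq=O(e^{-cn}),$$
with a right-hand side analytic in $\lambda$. Rouché's theorem gives a simple root $q=\pi/(2n)+O(n^{-2})$, continuous in $S$. Thus $\lambda=\lambda_\pi(S)+\pi^2\mathcal D/N^2+O(N^{-3})$. The intermediate value theorem gives $S_N$. ∎

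## VI. Discussion and conclusions

We have proved that the doubly resonant DOPO supports infinitely many coexisting stable LPs, and stable antiphase breathers with any odd number $N\ge3$ of peaks. For these states the explanation suggested in Ref. [1] is correct: the Hopf points converge to the threshold of the periodic pattern, at the rate (4).

The analysis also reproduces two other features reported there. Wide LPs begin to oscillate while narrow ones are still stable. The edges of a wide breather barely move, since their relative amplitude is about $\pi/(N+1)$. Equation (21) adds that the direction of the bifurcation is set by the radiation force between peaks, and can be reversed by changing their spacing.

The unconditional results have limits. They concern well-separated peaks on $A_0$, with the signs of dispersion and detuning used in Ref. [3], but with large $\eta_2$ and small $\alpha$. We have not made these thresholds quantitative, and the splitting $C_L$ is exponentially small in $L$. We do not prove that the LPs are joined by a snaking branch, and we do not treat walk-off. For the LPs on the nontrivial CW state at the parameters of Ref. [1], the hypotheses of Proposition 2 remain to be verified.
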